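\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,bm,enumerate,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{\mathfrak A}
\newcommand{\Aloc}{\mathfrak A_{\rm loc}}
\newcommand{\LM}{{\bm{\mathrm L}}}
\newcommand{\SM}{\mathtt s}
\newcommand{\Oo}{\mathscr O}
\newcommand{\G}{\mathcal G}
\newcommand{\GS}{\mathfrak G}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ii}{\mathrm i}
\newcommand{\act}{\triangleright}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title[Ground states of Lagrangian stabilizer codes]{A direct computation of the ground states of Lagrangian stabilizer codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

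\begin{abstract}
We give a short, self-contained proof of the classification of the ground states of Lagrangian stabilizer models due to Cheng, Higson, Polo Ojito and Prodan. Subtracting from the Hamiltonian its minimum over a finite group of Pauli operators produces positive local Hamiltonians which generate the same dynamics, and for which every ground state is frustration-free. The classification then follows from the spectral theorem and Schur's lemma, without the theory of groupoid $C^*$-algebras. We also show that the description of the ground-state space as a closed convex hull does not need the $T_0$ hypothesis on the sector space. That hypothesis was conjectured to hold always, but it fails for a stack of Ising chains.
\end{abstract}

\maketitle

{\scriptsize\tableofcontents}

\section{Introduction}

Let $\delta$ generate the time evolution of an infinite quantum spin system. A state $\SM$ is a ground state if
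\begin{equation}\label{eq:GS}
-\ii\,\SM\big(A^*\delta(A)\big)\;\geq\;0,\qquad\forall A\in{\rm Dom}(\delta).
\end{equation}
Such a state need not minimize each interaction term, and this makes it hard to list all solutions of \eqref{eq:GS}, even when the terms commute. Cha, Naaijkens and Nachtergaele \cite{CNN} obtained the complete list for the planar abelian quantum double models. Cheng, Higson, Polo Ojito and Prodan \cite{CHPP} have recently extended their result to a general class of stabilizer models.

The proof in \cite{CHPP}, which is the only one we know of, passes through two groupoid algebras. The observable algebra is first identified with a groupoid $C^*$-algebra by means of the structure theory and classification of AF groupoids \cite{GPS,Krieger,PP}. Its ground states are then identified with the states of a second, boundary algebra. This is a theorem of Laca, Larsen and Neshveyev \cite{LLN}, whose proof uses Renault's disintegration theorem and induction through a $C^*$-correspondence. Finally, the spectrum of the boundary algebra is determined from \cite{Clark,MW}. The purpose of this paper is to give a proof that needs none of these results.

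\medskip

We begin with the setting of \cite{CHPP}. The Pauli module $P$ is the group of finitely supported functions from a countable set of cells to $G\times\widehat G$, where $G$ is a finite abelian group. We only use that $P$ is abelian and is the union of an increasing sequence of finite subgroups. Given a normalized $2$-cocycle $\sigma$ on $P$, the observable algebra $\A=C^*(P,\sigma)$ is the universal $C^*$-algebra generated by unitaries $U_p$ with $U_pU_q=\sigma(p,q)U_{pq}$. They satisfy
$$
U_qU_p\;=\;\omega(p,q)\,U_pU_q
$$
for an alternating bicharacter $\omega$. We fix a \emph{Lagrangian} subgroup, that is, a subgroup with
$$
L\;=\;\{p\in P\mid\omega(p,l)=1,\ \forall l\in L\},
$$
and phases are chosen so that $U_lU_{l'}=U_{ll'}$ on $L$. We also fix an \emph{admissible} generating set $\LM$ of $L$: for each $p\in P$, only finitely many $l\in\LM$ have $\omega(p,l)\neq1$. The model is given by the formal Hamiltonian $\sum_{l\in\LM}(1-\Pi_l)$, where $\Pi_l$ projects onto the eigenvalue $1$ of $U_l$. We write $\GS$ for its set of ground states.

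A character $\chi\in\widehat L$ is called a \emph{syndrome}, and it \emph{violates} $l\in\LM$ if $\chi(l)\neq1$. The group $P$ acts on syndromes by $p\act\chi=\omega(p,\cdot)\chi$. Passing from $\chi$ to $p\act\chi$ affects finitely many generators, and we let $c(p,\chi)\in\Z$ be the net change in the number of violated ones. The \emph{boundary set} is
$$
Z\;=\;\{\chi\in\widehat L\mid c(p,\chi)\geq0,\ \forall p\in P\}.
$$
Let $X_\gamma$, $\gamma\in\Gamma$, be the $P$-orbits that meet $Z$, and put $\Oo_\gamma=X_\gamma\cap Z$. The \emph{sector space} $\Gamma$ carries the quotient topology from $Z$.

For a $P$-orbit $X$, an \emph{orbit representation} is a representation $\pi$ of $\A$ on $\ell^2(X)$ whose standard basis satisfies
$$
\pi(U_l)e_\chi\;=\;\chi(l)e_\chi,\qquad l\in L,\ \chi\in X.
$$
By Lemma~\ref{lem:orbit}, one exists, and it is unique up to the phases of the $e_\chi$. Choose any orbit representation $\pi_\gamma$ for each $X_\gamma$. For a unit vector $\xi\in\ell^2(\Oo_\gamma)\subseteq\ell^2(X_\gamma)$, set
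$$
\SM_{\gamma,\xi}(A)\;=\;\langle\xi,\pi_\gamma(A)\xi\rangle,\qquad A\in\A.
$$
In Section~\ref{sec:groupoid} we check that these are the states defined in \cite{CHPP} by a groupoid formula. The theorem to be proved is the following.

\begin{theorem}[{\cite[Theorem 1.5]{CHPP}}]\label{thm:main}
For every admissible Lagrangian model, the extreme points of $\GS$ are the pure ground states, and
$$
\bigsqcup_{\gamma\in\Gamma}\mathbb P\big(\ell^2(\Oo_\gamma)\big)\longrightarrow{\rm Ext}(\GS),\qquad(\gamma,[\xi])\longmapsto\SM_{\gamma,\xi},
$$
is a well-defined injection. If $\Gamma$ is $T_0$, it is a bijection, and $\GS$ is the weak-$*$ closed convex hull of the states $\SM_{\gamma,\xi}$.
\end{theorem}

The proof is in Section~\ref{sec:proof}. Its main ingredient is a family of positive elements $K_F$, one for each finite subgroup $F\subseteq P$, which measure how much energy can be removed by a Pauli operator from $F$. They generate the dynamics, and the ground states are exactly the states that vanish on all of them. Hence \eqref{eq:GS} depends only on the probability distribution of the syndrome. For a pure ground state, the $T_0$ condition forces this distribution to have an atom, and one vector with a definite syndrome determines the whole representation.

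The same method shows where the $T_0$ hypothesis is needed.

\begin{proposition}\label{prop:extra}
\leavevmode
\begin{enumerate}[(i)]
\item For every admissible Lagrangian model, $\GS$ is the weak-$*$ closed convex hull of the states $\SM_{\gamma,\xi}$.
\item There is an admissible Lagrangian model on $\Z^2$, with nearest-neighbor interactions, for which $\Gamma$ is not $T_0$ and the map in Theorem~\ref{thm:main} is not surjective.
\end{enumerate}
\end{proposition}

Part (ii) settles \cite[Conjecture 5.6]{CHPP} in the negative. Both parts are proved in Section~\ref{sec:applications}, and neither is used for Theorem~\ref{thm:main}.

\medskip

Several of the ideas come from earlier work. The strategy of modifying the finite-volume Hamiltonians so that every ground state minimizes them is that of \cite{CNN}, where the modification is a boundary term specific to the quantum double. The elements $K_F$ are a model-independent substitute, related to the energy-minimizing paths of Thomsen \cite{Thomsen}. The role of $Z$ goes back to Renault \cite{Renault}, and for groupoid algebras the criterion in Proposition~\ref{prop:FF}(b) is implicit in \cite[Theorem 1.4]{LLN}. Two short computations, formula \eqref{eq:state} and the implication (a)$\Rightarrow$(b) of Proposition~\ref{prop:FF}, follow \cite[Theorem 3.4 and Lemma 5.1]{CHPP}; for the toric code, see \cite{AFH,PP}. The zero--one argument in Section~\ref{sec:proof} is the classical one for ergodic measures on countably separated orbit spaces, due to Mackey, Glimm and Effros (see \cite{Glimm,Effros}). All these steps are proved below, using only textbook facts about $C^*$-algebras and one-parameter groups \cite{BR}.

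\section{Stabilizer models and their syndromes}

This section fixes notation, constructs the dynamics, and describes the representations that contain a vector with a definite syndrome.

\subsection{The syndrome measure}

For a subgroup $S\subseteq P$, let $\A_S$ be the closed span of $\{U_p\mid p\in S\}$. The span $\Aloc$ of all the $U_p$ is the union of the finite-dimensional algebras $\A_F$, with $F$ a finite subgroup. We identify $\A_L=C^*L$ with $C(\widehat L)$ through $U_l(\chi)=\chi(l)$. The compact space $\widehat L$ is the inverse limit of a sequence of finite groups. So it has countably many clopen sets, these form a base, and the $U_l$ span the locally constant functions. The commutation relations give
\begin{equation}\label{eq:cov}
U_p^*fU_p\;=\;f(p\act\cdot\,),\qquad f\in C(\widehat L),
\end{equation}
and the Lagrangian condition says that $p\act\chi=\chi$ if and only if $p\in L$.

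Let $\pi$ be a representation of $\A$, and let $E$ be the spectral measure of its restriction to $C(\widehat L)$. By \eqref{eq:cov}, for every Borel set $B\subseteq\widehat L$,
\begin{equation}\label{eq:covE}
\pi(U_p)E(B)\pi(U_p)^*\;=\;E(p\act B).
\end{equation}
A vector $v$ \emph{has syndrome $\chi$} if it lies in the range of $E(\{\chi\})$ or, equivalently, if $\pi(U_l)v=\chi(l)v$ for all $l\in L$. A state $\SM$ restricts on $C(\widehat L)$ to a probability measure $\mu_\SM$, its \emph{syndrome measure}. In terms of the GNS vector $\Omega$, we have $\mu_\SM(B)=\|E(B)\Omega\|^2$.

\subsection{The dynamics}

Exhaust $\LM$ by increasing finite sets $\LM_n$ and put $H_n=\sum_{l\in\LM_n}(1-\Pi_l)$. As a function on $\widehat L$, $H_n$ counts the violated generators in $\LM_n$. Once $\LM_n$ contains all $l\in\LM$ with $\omega(p,l)\neq1$, we have
\begin{equation}\label{eq:c}
c(p,\chi)\;=\;H_n(p\act\chi)-H_n(\chi),\qquad\forall\chi\in\widehat L.
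\end{equation}
Thus $c(p,\cdot)$ is locally constant and depends only on the coset $pL$. In particular, $Z$ is closed. By \eqref{eq:cov} and \eqref{eq:c}, the automorphisms ${\rm Ad}\,e^{\ii tH_n}$ are eventually constant on each $U_p$. They therefore converge to a strongly continuous automorphism group $\alpha$, with generator $\delta$, such that
\begin{equation}\label{eq:dyn}
\alpha^t(U_pf)\;=\;U_pf\,e^{\ii tc(p,\cdot)},\qquad\delta(U_pf)\;=\;\ii\,U_pf\,c(p,\cdot),\qquad f\in C(\widehat L).
\end{equation}
A dense $\alpha$-invariant subspace of ${\rm Dom}(\delta)$ is a core for $\delta$ \cite[Corollary 3.1.7]{BR}. This applies to $\Aloc$, so it suffices to test \eqref{eq:GS} on $\Aloc$.

\subsection{The representation of an orbit}

\begin{lemma}\label{lem:orbit}
Each $P$-orbit $X$ has an orbit representation, which is irreducible and unique up to the phases of the basis vectors. Different orbits give inequivalent representations. An irreducible representation that contains a non-zero vector with syndrome in $X$ is equivalent to the orbit representation of $X$.
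\end{lemma}

\begin{proof}
Let $v$ be a unit vector with syndrome $\chi\in X$ in some representation $\pi$. One example is the GNS vector of any state extending evaluation at $\chi$. By \eqref{eq:covE}, $\pi(U_p)v$ has syndrome $p\act\chi$. Vectors with different syndromes are orthogonal, and $p\act\chi\neq\chi$ for $p\notin L$. Hence
\begin{equation}\label{eq:state}
\langle v,\pi(U_p)v\rangle\;=\;\begin{cases}\chi(p),&p\in L,\\0,&p\notin L.\end{cases}
\end{equation}
So the cyclic representation generated by $v$ depends only on $\chi$, up to unitary equivalence. Taking one $p$ from each coset of $L$, the vectors $\pi(U_p)v$ form an orthonormal basis of it, with one vector for each syndrome in $X$. It is therefore an orbit representation. This proves existence and the last assertion.

In any orbit representation of $X$, the vectors with syndrome $\eta$ are the multiples of $e_\eta$ if $\eta\in X$, and only $0$ otherwise. Intertwiners preserve syndromes, so different orbits give inequivalent representations. Moreover, $U_p$ sends $e_\chi$ to a unit multiple of $e_{p\act\chi}$, so $e_\chi$ is cyclic. By the first paragraph, two orbit representations of $X$ are then equivalent, necessarily through a diagonal unitary. Finally, an operator in the commutant sends the cyclic vector $e_\chi$ to a multiple of itself, so it is a scalar.
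\end{proof}

\section{Classification of the ground states}

We first turn \eqref{eq:GS} into a condition on the syndrome measure, and then deduce Theorem~\ref{thm:main}.

\subsection{Removing the frustration}

For a finite subgroup $F\subseteq P$, define a locally constant function on $\widehat L$ by
\begin{equation}\label{eq:K}
K_F(\chi)\;:=\;-\min_{p\in F}c(p,\chi)\;=\;H_n(\chi)-\min_{p\in F}H_n(p\act\chi),
\end{equation}
where $n$ is large. Then $K_F\geq0$, and $Z$ is the set of common zeros of the $K_F$. Because $F$ is a group, the last minimum in \eqref{eq:K} is an $F$-invariant function of $\chi$. By \eqref{eq:cov} it commutes with $\A_F$, and consequently
\begin{equation}\label{eq:inner}
\delta(A)\;=\;\ii[H_n,A]\;=\;\ii[K_F,A],\qquad A\in\A_F.
\end{equation}

\begin{proposition}\label{prop:FF}
For a state $\SM$ of $\A$, the following are equivalent:
\begin{enumerate}[(a)]
\item $\SM$ is a ground state;
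\item $\mu_\SM(Z)=1$;
\item $\SM(K_F)=0$ for every finite subgroup $F\subseteq P$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a)$\Rightarrow$(b). The complement of $Z$ is the union of the countably many clopen sets $N_p=\{\chi\mid c(p,\chi)<0\}$. Taking $A=U_p\one_{N_p}$ in \eqref{eq:GS} and using \eqref{eq:dyn}, we get
$$
0\;\leq\;\int_{N_p}c(p,\chi)\,d\mu_\SM(\chi).
$$
Hence $\mu_\SM(N_p)=0$ for every $p$.

(b)$\Rightarrow$(c). Each $K_F$ vanishes on $Z$.

(c)$\Rightarrow$(a). Let $A\in\A_F$. Since $K_F\geq0$ and $\SM(K_F)=0$, the Cauchy--Schwarz inequality gives $\SM(A^*AK_F)=0$. By \eqref{eq:inner},
\[
-\ii\,\SM\big(A^*\delta(A)\big)\;=\;\SM(A^*K_FA)\;\geq\;0.\qedhere
\]
\end{proof}

\subsection{Proof of the main theorem}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:FF}, $\GS$ consists of the states that vanish on a family of positive elements. It is thus a weak-$*$ closed face of the state space, and its extreme points are the pure states it contains.

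\smallskip
\emph{The map is well defined and injective.} Since $\pi_\gamma$ is irreducible, a unit vector $\xi\in\ell^2(X_\gamma)$ defines a pure state, which depends only on $[\xi]$ and has GNS representation $\pi_\gamma$. Its syndrome measure gives mass $|\xi(\chi)|^2$ to each $\chi\in X_\gamma$. Therefore, by Proposition~\ref{prop:FF},
\begin{equation}\label{eq:vector}
\xi\ \text{defines a ground state}\quad\Longleftrightarrow\quad\xi\in\ell^2(\Oo_\gamma).
\end{equation}
If $\SM_{\gamma,\xi}=\SM_{\gamma',\xi'}$, uniqueness of the GNS construction gives a unitary intertwiner from $\pi_\gamma$ to $\pi_{\gamma'}$ that sends $\xi$ to $\xi'$. By Lemma~\ref{lem:orbit}, $\gamma=\gamma'$ and the intertwiner is a scalar, so $[\xi]=[\xi']$.

\smallskip
\emph{The map is surjective if $\Gamma$ is $T_0$.} Let $\SM$ be a pure ground state, with irreducible GNS representation $\pi$ and spectral measure $E$. For a clopen set $C\subseteq\widehat L$, consider the $P$-invariant Borel set
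$$
B_C\;=\;\bigcup_{p\in P}p\act(C\cap Z).
$$
By \eqref{eq:covE}, the projection $E(B_C)$ commutes with $\pi(\A)$, so it is $0$ or $1$. For each of the countably many $C$, take whichever of $B_C$ and its complement has full measure. Intersecting all these sets with $Z$ gives a set $Y\subseteq Z$ with $\mu_\SM(Y)=1$.

A point of $\Oo_\gamma$ lies in $B_C$ exactly when $\Oo_\gamma$ meets $C$. Hence any two sets $\Oo_\gamma$ and $\Oo_{\gamma'}$ that meet $Y$ meet the same clopen sets, and so the same open subsets of $Z$. Then $\gamma$ and $\gamma'$ lie in the same open subsets of $\Gamma$, and the $T_0$ property gives $\gamma=\gamma'$.

Thus $Y$ is contained in a single countable set $\Oo_\gamma$, and $E(\{\chi\})\neq0$ for some $\chi\in\Oo_\gamma$. By Lemma~\ref{lem:orbit}, $\pi$ is equivalent to $\pi_\gamma$. So $\SM$ is a vector state of $\pi_\gamma$, and \eqref{eq:vector} shows that $\SM=\SM_{\gamma,\xi}$ with $\xi\in\ell^2(\Oo_\gamma)$.

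\smallskip
The last assertion is now the Krein--Milman theorem for the compact convex set $\GS$.
\end{proof}

\begin{remark}
If $Z$ is countable, then $\mu_\SM$ has an atom for every ground state, and surjectivity follows with no reference to the topology of $\Gamma$. This covers the finite-support condition of \cite[Section 5.3]{CHPP}. Also, the proof never uses that $\LM$ generates all of $L$. The theorem therefore applies equally to models built from a smaller isotropic subgroup of $L$. \hfill$\blacktriangleleft$
\end{remark}

\subsection{The states in groupoid form}\label{sec:groupoid}

In \cite{CHPP}, the states are written by means of the transformation groupoid $\G_L=\widehat L\rtimes(P/L)$, in which $(q,\chi)$ is the arrow from $\chi$ to $q\act\chi$. Fix any isomorphism $\A\simeq C^*\G_L$ that is the identity on $C(\widehat L)$. For completeness, we construct one in Lemma~\ref{lem:iso}. The regular representation on $\ell^2(X_\gamma)$ is
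$$
\big(\pi_\gamma(f)\xi\big)(\chi)\;=\;\sum_{q\in P/L}f(q^{-1},q\act\chi)\,\xi(q\act\chi),\qquad f\in C_c(\G_L).
$$
Here $C(\widehat L)$ acts by multiplication, so this is an orbit representation and we may take it as our $\pi_\gamma$.

By \eqref{eq:c}, $c(r,q\act\chi)=c(rq,\chi)-c(q,\chi)$. For $\chi\in Z$, the minimum of the right-hand side over $r$ is $-c(q,\chi)\leq0$. Hence
\begin{equation}\label{eq:zero}
q\act\chi\in Z\quad\Longleftrightarrow\quad c(q,\chi)=0,\qquad\chi\in Z,
\end{equation}
as in \cite[Proposition 5.3]{CHPP}. For $\xi\in\ell^2(\Oo_\gamma)$ we conclude that
$$
\SM_{\gamma,\xi}(f)\;=\;\sum_{\chi\in\Oo_\gamma}\ \sum_{\substack{q\in P/L\\c(q,\chi)=0}}\overline{\xi(\chi)}\,f(q^{-1},q\act\chi)\,\xi(q\act\chi),
$$
which is the defining formula of \cite{CHPP}.

\section{Applications}\label{sec:applications}

We now use Proposition~\ref{prop:FF} to see what happens when $\Gamma$ is not assumed to be $T_0$.

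\subsection{Density of the orbit states}

\begin{proof}[Proof of Proposition~\ref{prop:extra}(i)]
Let $\SM\in\GS$ and let $F\subseteq P$ be a finite subgroup. It suffices to show that $\SM$ agrees on $\A_F$ with a finite convex combination of states $\SM_{\gamma,\xi}$. Multiplying $F$ by a finite subgroup of $L$ does not change $K_F$. We may thus assume that $M=F\cap L$ is so large that $K_F\in\A_M$, and that $\omega(p,\cdot)$ is non-trivial on $M$ for every $p\in F\setminus M$.

Write $\SM|_{\A_F}$ as a finite convex combination, with positive weights, of pure states of $\A_F$, and let $\varphi$ be one of them. Then $\varphi(K_F)=0$. Choose a minimal projection $\one_C$ of $\A_M$ with $\varphi(\one_C)>0$. Here $C$ is a fiber of the restriction map $\widehat L\to\widehat M$. Since $\mu_\SM(C)>0$, the set $C$ contains a point $\chi\in Z$, say $\chi\in\Oo_\gamma$.

In the irreducible GNS representation of $\varphi$, take a unit vector $v$ in the range of $\one_C$. The group $M$ acts on $v$ by the character $\chi|_M$, and on $U_pv$ by a different character whenever $p\in F\setminus M$. So \eqref{eq:state} holds for all $p\in F$, and $v$ defines the same state of $\A_F$ as $e_\chi$. Since $v$ is cyclic, $\varphi$ is given by a unit vector
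$$
\xi\;\in\;\pi_\gamma(\A_F)e_\chi\;=\;\ell^2(F\act\chi).
$$
For $p\in F$, equation \eqref{eq:K} gives $K_F(p\act\chi)=K_F(\chi)+c(p,\chi)=c(p,\chi)$. As $\varphi(K_F)=0$, the vector $\xi$ is supported on points $p\act\chi$ with $c(p,\chi)=0$. These lie in $\Oo_\gamma$ by \eqref{eq:zero}, so $\varphi=\SM_{\gamma,\xi}|_{\A_F}$.
\end{proof}

\subsection{A stack of biased Ising chains}

\begin{proof}[Proof of Proposition~\ref{prop:extra}(ii)]
Place a qubit at each vertex $(i,j)$ of $\Z^2$. Let $L$ be the Lagrangian subgroup labeling the finite products of the matrices $\sigma^z_{i,j}$. Then $\widehat L=\{\pm1\}^{\Z^2}$ is the space of spin configurations, and $P$ acts by flipping finitely many spins. The operators
$$
\sigma^z_{0,j},\qquad\sigma^z_{i,j}\,\sigma^z_{i+1,j},\qquad i,j\in\Z,
$$
give an admissible generating set. Each row is a copy of the biased chain of \cite[Section 6.3]{CHPP}. For $a\in\{\pm1\}^\Z$, define
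$$
\chi_a(i,j)\;=\;\begin{cases}+1,&i\leq0,\\a_j,&i=1,\\-1,&i\geq2.\end{cases}
$$
This configuration violates exactly one generator in each row. After finitely many flips, each row still has opposite spins at its two ends, so it violates at least one generator. Hence $\chi_a\in Z$.

Two configurations $\chi_a$ and $\chi_b$ lie in the same orbit exactly when $a$ and $b$ differ in finitely many places. So they represent uncountably many sectors, and every $\chi_a$ is a limit of points of $Z$ in the orbit of every $\chi_b$. An open subset of $\Gamma$ containing one of these sectors therefore contains all of them, and $\Gamma$ is not $T_0$.

Finally, consider the pure product state with $\sigma^z_{i,j}=+1$ for $i\leq0$, $\sigma^x_{1,j}=+1$, and $\sigma^z_{i,j}=-1$ for $i\geq2$. Its syndrome measure is the law of $\chi_a$ when the $a_j$ are independent uniform signs. By Proposition~\ref{prop:FF}, it is a ground state. Its syndrome measure has no atoms, so it is not one of the states $\SM_{\gamma,\xi}$.
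\end{proof}

\appendix
\section{A technical lemma}

The following lemma serves only to translate our notation into that of \cite{CHPP}, where it is part of Theorem~1.3. The proof is the usual matrix-unit argument behind the triviality of twists on AF groupoids (cf.\ \cite{Renault,PP}).

\begin{lemma}\label{lem:iso}
There is an isomorphism from $C^*\G_L=C(\widehat L)\rtimes(P/L)$ onto $\A$ that is the identity on $C(\widehat L)$. Under it, $\alpha^t$ acts on $C_c(\G_L)$ as multiplication by $e^{\ii tc}$.
\end{lemma}

\begin{proof}
For $q=pL$, put $\mathcal M_q=U_p\A_L$. Then $\mathcal M_q\mathcal M_r\subseteq\mathcal M_{qr}$ and $\mathcal M_q^*=\mathcal M_{q^{-1}}$, and every unitary $W\in\mathcal M_q$ satisfies $W^*fW=f(q\act\cdot\,)$. We first find a unitary representation $V$ of $P/L$ with $V_q\in\mathcal M_q$. By induction, it is enough to extend such a representation from a finite subgroup $R$ to a finite subgroup $R'\supseteq R$.

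Since $R'$ acts freely, $\widehat L$ is covered by clopen sets $D_1,\dots,D_m$, each disjoint from its non-trivial $R'$-translates. The translates of the clopen set
$$
D\;=\;\bigcup_j\Big(D_j\setminus\bigcup_{i<j}R'\act D_i\Big)
$$
then partition $\widehat L$. For each $t$ in a set of coset representatives of $R$ in $R'$, choose a unitary $W_t\in\mathcal M_t$, and set $W_{rt}=V_rW_t$ for $r\in R$. The projections $W_x\one_DW_x^*=\one_{x\act D}$, $x\in R'$, are orthogonal and sum to $1$. So the elements $W_x\one_DW_y^*$ are matrix units, and
$$
V'_q\;=\;\sum_{x\in R'}W_{qx}\one_DW_x^*\;\in\;\mathcal M_q
$$
is a unitary representation of $R'$. It extends $V$ because $W_{rx}=V_rW_x$ for $r\in R$.

Let $v_q$ be the canonical unitaries of the crossed product. Its universal property gives a $*$-homomorphism $\Phi(v_qf)=V_qf$, which maps $v_qC(\widehat L)$ bijectively onto $\mathcal M_q$. Let $u_p\in v_{pL}C(\widehat L)$ be the unitary with $\Phi(u_p)=U_p$. The elements $u_pu_{p'}$ and $\sigma(p,p')u_{pp'}$ both lie in $v_{pp'L}C(\widehat L)$ and have the same image, so they are equal. Hence $U_p\mapsto u_p$ defines a $*$-homomorphism $\Psi$ with $\Phi\Psi={\rm id}$. The $u_p$ generate the crossed product, so $\Psi$ is surjective and $\Phi$ is an isomorphism.

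The last assertion follows from \eqref{eq:dyn}, since $v_qf$ is the function on $\G_L$ that equals $f(\chi)$ at $(q,\chi)$ and vanishes elsewhere.
\end{proof}

\end{document}
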